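# PEL eigenvarieties without a classicality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hernandez's theorem on coherent eigenvarieties for PEL Shimura varieties at an unramified prime, with no hypothesis on the ordinary locus. Projectivity comes from reducing one Čech complex modulo $p$. Density of classical points comes from an approximation argument, which replaces both analytic continuation and the locally analytic BGG resolution.

## 1. Introduction

Fix a PEL datum with factors of types A and C, unramified at a prime $p$. We allow $p=2$. Let $G$ be its similitude group, $I$ an Iwahori subgroup at $p$, and $K^p$ a neat level, hyperspecial outside a finite set $\Sigma$.

Let $\mathbb T=\mathbb T^{\Sigma p}\otimes\mathcal A(p)$ be the tensor product of the spherical Hecke algebra and the Atkin–Lehner algebra, and let $U\in\mathcal A(p)$ be a strictly dominant operator. Let $\mathcal W$ be the weight space and $S_\kappa^\dagger$ the space of overconvergent, locally analytic cusp forms of weight $\kappa$. Definitions are given in §§2 and 4.

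**Theorem.** *Over a finite extension $L$ of $\mathbb Q_p$ there are a reduced rigid space $\mathcal E$, a locally finite map $\mathcal E\to\mathcal W$ and a homomorphism $\mathbb T\to\mathcal O(\mathcal E)$ with the following properties.*

1. *For every $\kappa\in\mathcal W(\mathbb C_p)$, the points above $\kappa$ correspond bijectively to the eigensystems of $\mathbb T$ on $S^\dagger_\kappa$ with $U\neq0$.*
2. *$\mathcal E$ is equidimensional of dimension $\dim\mathcal W$.*
3. *The points coming from classical cusp forms of algebraic weight and level $K^pI$ are Zariski dense.*

This is [H, Theorem 1.1]. As in the proof given there [H, §9], forms are cuspidal. Noncuspidal families have smaller dimension in general [BR].

**Previous work.** Andreatta–Iovita–Pilloni [AIP] treated Siegel varieties, and Brasca [Bra] treated PEL varieties with nonempty ordinary locus. Hernandez proved the general case. Boxer–Pilloni [BP] gave another construction, valid for Shimura varieties of abelian type with $G_{\mathbb Q_p}$ quasi-split, and in all cohomological degrees.

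**What is new.** The proof below replaces each of the three main parts of those constructions.

| Step | Hernandez | Boxer–Pilloni | Here |
|---|---|---|---|
| Action of $U$ | Canonical filtrations, degree functions, comparison of perfect complexes | Perfectoid Shimura varieties and the period map | A matrix computation and the algebra $L+U^m\mathbb T$ |
| Projectivity | Vanishing on normalised blow-ups, formal Banach sheaves | Affineness of the period map, vanishing for Banach sheaves | One Čech complex modulo $p$ |
| Classical points | BGG resolution [Jon] and analytic continuation [Bij] | BGG resolution, Cousin spectral sequence, slope bounds | Approximation |

Those papers also prove explicit slope criteria for classicality. The theorem does not need one, and we do not obtain one.

Several ideas are borrowed. Hodge–Tate coordinates are used to define overconvergent forms in [CHJ] and [BP]. Reduction of Banach sheaves modulo $p$ appears in [AIP]. Producing classical forms in a family by multiplying by powers of the Hasse invariant goes back to Hida [Hid] and, for one-parameter finite slope families, to Kisin–Lai [KL]; see also [MT]. Here we also approximate in the locally analytic variables, which gives density over the whole weight space.

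## 2. Notation and quoted results

### Groups

Let $D$ be the algebra of the datum, $O_D$ its order, and $\Lambda$ the self-dual $\mathbb Z_p$-lattice. Let $c$ be the similitude character. Let $B=TN$ be the Borel subgroup of $G_{\mathbb Z_p}$ defining $I$, and let $\bar N$ be opposite to $N$. The group $T'=T\cap\ker c$ is a torus, and $\mathcal W$ is the space of continuous characters of $T'(\mathbb Z_p)$.

Let $L\subset\mathbb C_p$ be a finite unramified extension of $\mathbb Q_p$ which splits $D$ and $T$ and contains the reflex field. A conjugate of the Hodge cocharacter with values in $T$ gives a decomposition
$$\Lambda\otimes O_L=\Lambda_0\oplus\Lambda_1,$$
where $\Lambda_0$ is $B$-stable and $\Lambda_1$ has the type of the Hodge bundle. Let $\Pi_0$ be the projection onto $\Lambda_1$.

The group $M=\operatorname{Aut}_{O_D}(\Lambda_1)$ is a product of general linear groups. For $b\in B$, define $\bar b\in M$ by $\Pi_0b=\bar b\,\Pi_0$. This identifies $T'$ with a maximal torus of $M$ and maps $B$ onto a Borel subgroup $B_M=T'N_M$. For a group $H$ over $O_L$, write $H(r)$ for the affinoid group of elements congruent to $1$ modulo $p^r$.

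Let $T^+$ be the monoid of elements $\lambda(p)$, where $\lambda$ is a dominant cocharacter of $T$ over $\mathbb Q_p$. Put $\mathcal A(p)=L[T^+]$, with basis $(U_t)$. Fix a strictly dominant $t_0\in T^+$ and put $U=U_{t_0}$.

### Varieties

Let $\mathfrak X_0/O_L$ be a smooth projective toroidal compactification at hyperspecial level. Let $\mathfrak X_n$ be its normalisation in the Shimura variety of principal level $p^n$ [L1]. Let $\mathcal G$ be the semi-abelian scheme extending the dual of the universal abelian scheme, $\omega$ its conormal bundle, and $\mathcal I$ the ideal of the reduced boundary.

Write $X_n$ for the Berkovich generic fibre. Let $\mathcal T_n\to X_n$ be the left $M$-torsor of $D$-linear frames $\varphi:\omega\simeq\Lambda_1\otimes\mathcal O$. The limits $X_\infty$ and $\mathcal T_\infty$ are used only as topological spaces; every analytic function is defined at some finite level. The letter $C$ denotes a complete algebraically closed extension of $\mathbb C_p$.

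A classical cusp form of algebraic weight $\kappa$ is a function on $\mathcal T_n$ which vanishes on the boundary and satisfies $f(bz)=\kappa(b)f(z)$ for $b\in B_M$.

The group $G(\mathbb A_f)$ acts on the right, after refining cone decompositions. By normality, a refinement changes neither the functions on an analytic domain nor their vanishing on the boundary. We therefore suppress refinements.

### Quoted results

We use four general geometric facts and the eigenvariety machine.

**(Q1) Relative vanishing** [L1; L2, Theorem 8.6]. Let $\pi:\mathfrak X_n\to\mathfrak X_n^*$ be the map to the minimal compactification. Then $\det\omega$ descends to an ample bundle on $\mathfrak X_n^*$, and $R^i\pi_*\mathcal I=0$ for $i>0$.

**(Q2) Hodge–Tate maps** (cf. [PS, §1]). There are compatible $O_D$-linear maps
$$\mathrm{HT}_n:\Lambda\to H^0(\mathfrak X_n,\omega/p^n).$$
To construct them, work over a henselian local ring of $\mathfrak X_n$. An element of $\Lambda$ generically defines a character of the finite part of $\mathcal G[p^n]$. Extend it by normality and pull back the invariant differential of $\mathbb G_m$.

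At $x\in X_\infty(C)$, let $H_x$ be the connected $p$-divisible group of $\mathcal G_x/O_C$. The limit $\mathrm{HT}_x:\Lambda\otimes O_C\to\omega_x$ is induced by a surjection $\Lambda\to T_p(H_x^\vee)$ followed by the Hodge–Tate map of $H_x$. Its cokernel is killed by $p^a$, for an integer $a$ independent of $x$ [Far; PS]. It is functorial for isogenies. Its kernel is Lagrangian, by the Hodge–Tate decomposition off the boundary and by continuity on it.

**(Q3) Full faithfulness** [SW, Theorem B]. The contravariant functor $H\mapsto(T_p(H^\vee),\ker(\mathrm{HT}\otimes C))$ on $p$-divisible groups over $O_C$ is fully faithful.

**(Q4) The $\mu$-ordinary locus** [Wed; GN; Box, §§1.4–1.5; Moo, §§1–2]. A geometric point of the special fibre of $\mathfrak X_0$ is $\mu$-ordinary when its formal group, with $O_D$-action, is the standard $\mu$-ordinary one. On the boundary this means that the abelian part is $\mu$-ordinary.

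This locus is dense. It is the nonvanishing locus of the $\mu$-ordinary Hasse invariant, a section of a positive power of $\det\omega$ on the special fibre of $\mathfrak X_0^*$. At an interior point, this section depends only on the $p$-divisible group with $O_D$-action.

The slope filtration of a $\mu$-ordinary $p$-divisible $O_D$-module lifts to every deformation $H$. For each simple factor $\sigma$ of $D\otimes L$, some step $H'$ satisfies $\omega_{H/H',\sigma}=0$ and has $\omega_{H',\sigma}$ of the full rank allowed by its height. These last statements involve no polarisation.

By ampleness, a power of the Hasse invariant lifts to a section $h$ of a power $\mathcal L$ of $\det\omega$ on $\mathfrak X_0^*$. We also regard $h$ as a function on $\mathcal T_n$. Its weight $\delta$ is a character of $M$.

**(Q5) The eigenvariety machine** [Buz, §§3–5; Che, 6.2.10, 6.4.2, 6.4.4]. Let $\Omega=\operatorname{Sp}A$ be a smooth equidimensional affinoid. Let $S$ be a Banach $A$-module with property (Pr), that is, a direct summand of an orthonormalisable module. Suppose that a commutative algebra acts on $S$ and contains a compact operator $\phi$.

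Then there is an eigenvariety, equidimensional of dimension $\dim\Omega$ and finite over $\Omega\times\mathbb G_m$ through $\phi$. Its points are the eigensystems with $\phi\ne0$ on the fibres of $S$. Each irreducible component has Zariski open image in $\Omega$.

It is covered by *charts*. A chart is the spectrum of the Hecke algebra of a finite projective summand $P$ of $S\hat\otimes_AA'$, where $\Omega'=\operatorname{Sp}A'$ is a connected affinoid subdomain. The projector onto $P$ is a limit of polynomials in $\phi$. Every irreducible component of the chart is finite and surjective over $\Omega'$.

## 3. The $\mu$-ordinary locus in Hodge–Tate terms

Let $\mathrm{Ig}\subset X_\infty$ be the locus where $\mathrm{HT}_x(\Lambda_0)=0$. On it we have the frame $\varphi_x=(\mathrm{HT}_x|_{\Lambda_1})^{-1}$.

**Lemma 1.**

(i) *In $X_\infty$ we have $\{|h|=1\}=\mathrm{Ig}\cdot G(\mathbb Z_p)$.*

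(ii) *After replacing $h$ by a power, some $h'\in p^{\mathbb Z}h$ satisfies $|h'(x,\varphi_x)-1|<1$ at every point $x\in\mathrm{Ig}$ of good reduction.*

*Proof.* Suppose $|h(x)|=1$, and let $W=\ker(\mathrm{HT}_x\otimes C)$. The lifted slope filtration of $H_x$ gives a $D$-stable flag in $\Lambda[1/p]$, formed by the kernels of the maps to $T_p(H'^\vee)[1/p]$. By (Q4), each component $W_\sigma$ is the $\sigma$-component of one step of this flag.

Thus $W$ is defined over $\overline{\mathbb Q}_p$, and its Galois conjugates are Lagrangian and nested in each component. Geometrically, $\ker c$ is a product of linear and symplectic groups. The common stabiliser of these conjugates is therefore a parabolic subgroup defined over $\mathbb Q_p$, so it contains a $G(\mathbb Z_p)$-conjugate of $B$. The only $B$-stable Lagrangian submodule of the type of $W$ is $\Lambda_0\otimes C$. Hence $x\in\mathrm{Ig}\cdot G(\mathbb Z_p)$.

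In particular there is a point $x_0\in\mathrm{Ig}(\mathbb C_p)$ with good $\mu$-ordinary reduction. Let $x\in\mathrm{Ig}(C)$ be arbitrary. In characteristic zero a homomorphism of formal groups is determined by its derivative, so $T_p(H_x^\vee)=\Lambda/(\Lambda\cap\Lambda_0)$. The Hodge–Tate kernel is the image of $\Lambda_0\otimes C$. These data are the same as for $x_0$, so (Q3) gives an $O_D$-linear isomorphism $H_x\simeq H_{x_0}\otimes O_C$. Therefore $|h(x)|=1$, which proves (i).

If $x$ has good reduction, (Q3) likewise identifies the full $p$-divisible groups at $x$ and $x_0$, compatibly with their level structures and hence with their frames. So
$$h(x,\varphi_x)/h(x_0,\varphi_{x_0})\in1+\mathfrak m_C .$$
Every element of $\mathbb C_p^\times$ has a power in $p^{\mathbb Z}(1+\mathfrak m_{\mathbb C_p})$. This proves (ii). ∎

## 4. Overconvergent forms

### Domains

Let $\epsilon(x)$ be the least $|\lambda|$ such that $\mathrm{HT}_x(\Lambda_0)\subset\lambda\operatorname{im}(\mathrm{HT}_x)$. By (Q2), $\mathrm{HT}_n$ determines $\max(\epsilon,|p|^{n-a})$. Hence $\epsilon$ is continuous. The sets
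$$X(r)=\{\epsilon\le|p|^r\},\qquad r\ge1,$$
form a basis of neighbourhoods of $\mathrm{Ig}$. For $n\ge r+a$, the set $X(r)$ comes from a compact analytic domain of $X_n$.

For $z=(x,\varphi)\in\mathcal T_\infty$, consider the matrix $\Pi(z)=\varphi\circ\mathrm{HT}_x$. It satisfies
$$\Pi(\gamma zg)=\gamma\,\Pi(z)\,g_p\qquad(\gamma\in M,\ g\in G(\mathbb A_f)).$$

Let $A$ be a reduced affinoid $L$-algebra or $\mathbb C_p$, and let $\kappa:T'(\mathbb Z_p)\to A^\times$ be a weight. Choose $w\ge1$ such that $\kappa$ extends analytically to $\Theta_w=T'(\mathbb Z_p)T'(w)$. The extension is unique because $T'(\mathbb Z_p)$ is Zariski dense in $\Theta_w$. Put
$$J(r)=\{k\in G(\mathbb Z_p): k\bmod p^r\in B,\ c(k)\equiv1\bmod p^w\},$$
and, for $r\ge w$,
$$Z(r)=\{z:\Pi(z)\in N_M\Theta_w(\Pi_0+p^rY)\text{ for some integral }O_D\text{-linear }Y\}.$$
The group $J(r)$ preserves $Z(r)$. Indeed, $c:T\to\mathbb G_m$ is smooth, so $\bar t\in\Theta_w$ whenever $t\in T(\mathbb Z_p)$ and $c(t)\equiv1\bmod p^w$.

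On an affine open of $\mathfrak X_n$, with $n\ge r+a$, lift $\mathrm{HT}_n|_{\Lambda_1}$ to an $O_D$-linear map $e:\Lambda_1\otimes\mathcal O\to\omega$. On $X(r)$ the map $e$ is invertible and $e^{-1}\mathrm{HT}_x\equiv\Pi_0\bmod p^r$. So locally
$$Z(r)=\{(x,\varphi):x\in X(r),\ \varphi e\in N_M\Theta_w\bar N_M(r)\}.\tag{1}$$

Let $F_r(A)$ be the Banach module of $J(r)$-invariant analytic $A$-valued functions on $Z(r)$ which vanish on the boundary and satisfy
$$f(utz)=\kappa(t)f(z)\qquad(u\in N_M,\ t\in\Theta_w).\tag{2}$$

### Hecke operators

For $t\in T^+$, put
$$U_tf(z)=\sum_{u\in N(\mathbb Z_p)/tN(\mathbb Z_p)t^{-1}}f(\bar t^{-1}zut).$$

**Lemma 2.** *This defines an action of $\mathcal A(p)$ on $F_r(A)$. The same formula defines a map $U:F_{r+1}(A)\to F_r(A)$.*

*Proof.* By Gauss decomposition in $M(r)$, we may take $Y\in\operatorname{Hom}_{O_D}(\Lambda_0,\Lambda_1)\oplus\operatorname{Lie}\bar N_M$ in the definition of $Z(r)$. In types A and C, the weights of $T$ on this module are negative roots of $G$. Thus $Y\mapsto\bar t^{-1}Yt$ multiplies each coordinate by the value at $t$ of a positive root. It follows that $z\mapsto\bar t^{-1}zt$ preserves $Z(r)$, and maps it into $Z(r+1)$ when $t=t_0$.

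The Iwahori decomposition gives
$$J(r)tJ(r)=\coprod_u utJ(r),\qquad J(r)t_0J(r+1)=\coprod_u ut_0J(r+1).\tag{3}$$
This proves the required invariance. The relation $U_tU_{t'}=U_{tt'}$ is immediate. ∎

Fix compatible $p$-power roots of unity. Over $\mathbb C_p$, the Weil pairing gives a function $\nu$ on the tower with values in $\mathbb Z_p^\times$. It satisfies $\nu(xg)=\nu(x)c(g_p)\|c(g)\|$, where $\|\cdot\|$ is the finite adelic norm. Elements of $T^+$ preserve $\nu$, and we normalise the tame operators to do so as well.

The group $\mathbb Z_{(p),>0}^\times$ is free, and $c:T(\mathbb Z_p)\to\mathbb Z_p^\times$ is surjective by Lang's theorem. Choose a homomorphism $\tau:\mathbb Z_{(p),>0}^\times\to T(\mathbb Z_p)$ with $c(\tau(q))=q^{-1}$. Let $K^pgK^p=\coprod g_jK^p$ act by
$$f\longmapsto\sum_jf(\bar t^{-1}z\,t g_j),\qquad t=\tau(\|c(g)\|).$$
Now $\mathbb T$ acts on every $F_r(A)$, compatibly with restriction and with Lemma 2. On classical forms, each of these operators is the usual double coset operator times the normalising scalar $\kappa(\bar t)^{-1}$.

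### The space $S^\dagger_\kappa$

Let $\Xi$ be the image of $\{\nu=1,\ \Pi\in T'(\mathbb Z_p)\Pi_0\}$ in $N_M\backslash\mathcal T$ at Iwahori level over $\mathbb C_p$. It is compact. Define $S_\kappa^\dagger$ as the space of germs along $\Xi$ of analytic functions which vanish on the boundary and have weight $\kappa$ under $T'(\mathbb Z_p)$.

This agrees with the definition in [H, §6], up to the sign convention for $\kappa$. By Lemma 1 and its proof, $\Xi$ lies over the $\mu$-ordinary points whose Iwahori flag refines the canonical filtration. It consists of the flags of $\omega$, with graded bases, that are Hodge–Tate images of adapted bases of the Tate module. Hernandez's domains $\mathcal{IW}_w^{0,+}$ over $\mathcal X^{tor}(v)$ relax these conditions to congruence modulo $p^w$ and to Hasse valuation at most $v$. They are compact neighbourhoods shrinking to $\Xi$, so his direct limit is our space of germs.

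**Lemma 3.** *For $\kappa\in\mathcal W(\mathbb C_p)$, the $\mathbb T$-module $\varinjlim_rF_r(\mathbb C_p)$ is a finite direct sum of copies of $S^\dagger_\kappa$. Moreover, $F_w(\mathbb C_p)$ and $S_\kappa^\dagger$ have the same eigensystems with $U\ne0$.*

*Proof.* Decompose $F_r(\mathbb C_p)$ according to $\nu\bmod p^w$. The maps $z\mapsto\bar t^{-1}zt$, for $t\in T(\mathbb Z_p)$, permute the summands transitively and commute with $\mathbb T$. So it suffices to consider the part where $\nu\equiv1$.

Suppose that $z$ and $zk$ lie in this part of $Z(r)$, with $k\in I$. Then $\Pi_0k\equiv b\Pi_0\bmod p^r$ for some $b\in B_M(O_C)$, and hence $k\in J(r)$. The quotient of this part by $J(r)$ is therefore an analytic domain at Iwahori level.

Increasing $w$ does not change the image of this domain in $B_M\backslash\mathcal T$. By (2), it does not change the space of forms either. For $w=r\to\infty$, the domains form a basis of neighbourhoods of $\Xi$. On them, weight $\kappa$ under $T'(\mathbb Z_p)$ implies (2), by Zariski density. This proves the first claim, with $\mathbb T$ acting on germs by the formulas above.

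For $\lambda\ne0$, restriction $F_r^{U=\lambda}\to F_{r+1}^{U=\lambda}$ has inverse $\lambda^{-1}U$, by Lemma 2. The second claim follows. ∎

## 5. A projective Banach module

Fix $n=w+a+3$, and put $Y_s=\{|h|^s\ge|p|\}\subset X_n$. Let $\mathrm{Ig}_n\subset X_n$ be the image of $\mathrm{Ig}$. Its finitely many translates are compact, and any two are equal or disjoint. By Lemma 1, $\mathrm{Ig}_n$ is open and closed in $\{|h|=1\}$. By compactness, for large $s$ there is a $J(n)$-stable decomposition
$$Y_s=Y_s^+\sqcup Y_s^-,\qquad Y_s^+\cap\{|h|=1\}=\mathrm{Ig}_n,\qquad Y_s^+\subset X(w+1).$$

Define $S(A)$ as the module of $J(n)$-invariant functions on $Z(w+1)|_{Y_s^+}$ which vanish on the boundary and satisfy (2). We give it the supremum norm.

### An acyclic lattice

Let $\mathfrak V\subset\mathfrak X_n$ be an affine open trivialising $\mathcal L$. Let $R$ be its $p$-adically completed ring and $V$ the corresponding affinoid. Put
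$$R_s=R\langle\xi\rangle/(h^s\xi-p),\qquad\text{so that}\quad R_s[1/p]=\mathcal O(V\cap Y_s).$$

Since $\mathfrak X_n$ is finite over $\mathfrak X_0$, the generic points of its special fibre are interior and $\mu$-ordinary. By normality, $h$ is a nonzerodivisor on $R/p$. The boundary is flat over $O_L$, so $h$ is also a nonzerodivisor on $\mathcal I/p$. In particular $R_s$ has no $p$-torsion.

We do not normalise $R_s$. The following lemma makes that unnecessary.

**Lemma 4.** *If $f\in R_{s_0}[1/p]$ satisfies $|f|\le1$ on $\{|h|=1\}$, then $pf\in R_s$ for all large $s$.*

*Proof.* Write $f=\sum_ka_kp^{k-l}h^{-s_0k}$, with $a_k\in R$ tending to $0$. For $s\ge2s_0$, the terms with $k\ge2l$ sum to an element of $R_s$.

The remaining terms sum to $b/h^K$, where $b\in R[1/p]$ and $|b|\le1$ on $\{|h|=1\}$. This locus contains the valuations at the generic points of the special fibre, so $b\in R$ by normality. For $s\ge K$ we get $pb/h^K=\xi bh^{s-K}\in R_s$. ∎

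Define a quasi-coherent sheaf $\mathcal J$ on $\mathfrak X_n$ by
$$0\to\bigoplus_{k\ge1}\mathcal I\otimes\mathcal L^{sk}\xrightarrow{\ h^s-p\ }\bigoplus_{k\ge1}\mathcal I\otimes\mathcal L^{sk}\to\mathcal J\to0 .$$
The first map is injective and remains so modulo $p$. Hence $\mathcal J$ has no $p$-torsion. By (Q1) and Serre vanishing, for large $s$,
$$H^i(\mathfrak X_n,\mathcal J)=H^i(\mathfrak X_n,\mathcal J/p)=0\qquad(i>0).\tag{4}$$

Locally, $\mathcal J\simeq\mathcal I[\xi]/(h^s\xi-p)$. Multiplying the $k$-th summand by $(p/h^s)^k$ thus identifies the completion of $\mathcal J(\mathfrak V)$ with an $R_s$-stable lattice in $\mathcal I(V\cap Y_s)$.

### The twisted Čech complex

Choose a finite cover $(\mathfrak V_i)$ by affines as above, with lifts $e_i$ of $\mathrm{HT}_n|_{\Lambda_1}$. Put $g_{ij}=e_i^{-1}e_j$ on $Y_s^+$ and $g_{ij}=1$ on $Y_s^-$. By the choice of $n$, we have $g_{ij}\equiv1\bmod p^{w+3}$ on $\{|h|=1\}$. By Lemma 4, after increasing $s$,
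$$g_{ij}\equiv1\pmod{p^{w+2}R_{ij,s}}.\tag{5}$$

Let $Q(A)$ be the module of power-bounded analytic $A$-valued functions $q$ on $M(w+1)$ such that $q(b\gamma)=\kappa(b)q(\gamma)$ for $b\in B_M(w+1)$. Restriction to $\bar N_M(w+1)=\{1+p^{w+1}y\}$ identifies $Q(A)$ with $A^\circ\langle y\rangle$.

If $\kappa$ is algebraic, let $Q^{\rm alg}\subset Q(L)$ consist of the functions that extend to regular functions on $M_L$. This submodule is saturated, of finite rank, and stable under right translation.

Let $Q$ be $Q(A)$ or $Q^{\rm alg}$. Form the alternating Čech complex
$$C^j(Q)=\bigoplus_{i_0<\dots<i_j}\mathcal J(\mathfrak V_{i_0\dots i_j})\,\hat\otimes_{O_L}Q,$$
with transition maps given by right translation by the $g_{ij}$.

**Proposition 5.**

(i) *The complex $C^\bullet(Q)$ is exact in positive degrees.*

(ii) *The module $S(A)$ is a direct summand of $C^0(Q(A))[1/p]$. It has property (Pr), and its formation commutes with base change in $A$.*

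(iii) *The restriction map $\alpha:F_w(A)\to S(A)$ is compact.*

*Proof.* (i) We have
$$(1+p^{w+1}X)(1+p^{w+2}X')=1+p^{w+1}(X+pX'+p^{w+2}XX').$$
So by (5) the transition maps are the identity modulo $p$. Hence $C^\bullet(Q)/p$ is the usual Čech complex of $\mathcal J/p$, tensored with the flat $O_L/p$-module $Q/p$. By (4), it is exact in positive degrees. The terms of $C^\bullet(Q)$ are $p$-complete and torsion-free, so successive approximation proves (i).

(ii) After inverting $p$ we have a bounded complex of orthonormalisable Banach $A$-modules, exact in positive degrees. A continuous surjection onto a (Pr) module splits. By descending induction, the complex splits. Its $H^0$ is therefore a summand of $C^0$ and commutes with base change.

By (1), the map $f\mapsto(f(x,\gamma e_i^{-1}))_i$ identifies $S(A)$ with the $J(n)$-invariants in the part of $H^0$ supported on $Y_s^+$. Both conditions are imposed by idempotents, since $J(n)$ acts through a finite quotient.

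(iii) The algebraic map $(x,\gamma)\mapsto(x,\gamma e_i^{-1})$ sends the affinoid $(V_i\cap Y_s^+)\times\bar N_M(w+1)$ into $Z(w+1)$, which lies in the interior of $Z(w)$. Slightly relax the inequalities defining this affinoid. This gives an affinoid neighbourhood which is still mapped into $Z(w)$. Restriction from that neighbourhood is compact, so $F_w(A)\to C^0(Q(A))[1/p]$ is compact. Now compose with the projection from (ii). ∎

## 6. Construction of $\mathcal E$

Every character of the torsion subgroup of $T'(\mathbb Z_p)$ extends to an algebraic character of $T'$. So $\mathcal W$ is a finite union of open polydiscs, each containing an algebraic weight. Exhaust it by finite unions $\Omega=\operatorname{Sp}A$ of closed polydiscs, each containing an algebraic weight. Apply §5 to the universal weight on $\Omega$.

Choose $r\ge n$ so large that $X(r)$ lies over $Y_s^+$, and put $m=r-w$. Lemma 2 gives a map
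$$\beta:S(A)\xrightarrow{\ \rm res\ }F_r(A)\xrightarrow{\ U^m\ }F_w(A),\qquad\beta\alpha=U^m .$$

We do not need any Hecke operator to preserve $Y_s^+$. Instead, the subalgebra
$$\mathbb T'=L+U^m\mathbb T$$
acts on $S(A)$, with $U^m\theta$ acting as $\alpha\theta\beta$. This is well defined because $U$ is a nonzerodivisor in $\mathbb T$, and it is multiplicative because $\beta\alpha=U^m$.

By Proposition 5, the operator $\phi=\alpha\beta$ is compact and (Q5) applies. Let $\mathcal E_\Omega$ be the resulting eigenvariety, with its reduced structure. The function $\phi$ is invertible on it, so $\theta\mapsto(U^m\theta)/\phi$ extends the Hecke map to all of $\mathbb T$.

The fibre of $S(A)$ at $\kappa\in\Omega(\mathbb C_p)$ is $S(\mathbb C_p)$. For $\lambda\ne0$, the map $\alpha$ identifies $F_w(\mathbb C_p)^{U^m=\lambda}$ with $S(\mathbb C_p)^{\phi=\lambda}$, with inverse $\lambda^{-1}\beta$. On this eigenspace, $\mathbb T$ and $\mathbb T'$ have the same eigenvectors. By Lemma 3, the points of $\mathcal E_\Omega$ are exactly those described in part 1 of the theorem.

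The space $\mathcal E_\Omega$ is finite over $\Omega\times\mathbb G_m$ through $U^m$, and hence also through $U$. Its structure sheaf is generated over the base by $\mathbb T$. Being reduced, it is defined by the ideal of $\mathcal O_{\Omega\times\mathbb G_m}\otimes\mathbb T$ vanishing at its points.

Thus $\mathcal E_\Omega$ is independent of $w$, $s$ and $r$, and these spaces glue as $\Omega$ grows. This gives $\mathcal E$. Local finiteness and part 2 follow from (Q5).

## 7. Density of classical points

Put $\eta_i(x)=h'(x,e_i^{-1})$. By Lemma 1(ii), $|\eta_i-1|<1$ at the points of $V_i\cap\mathrm{Ig}_n$ of good reduction. These include its Shilov boundary, so the inequality holds on all of $V_i\cap\mathrm{Ig}_n$. After increasing $s$, we may assume that
$$|\eta_i-1|<1\quad\text{on }V_i\cap Y_s^+.\tag{6}$$

Write algebraic weights additively. For any algebraic $\lambda$, we have $j!\,\lambda\to0$ in $\mathcal W$. For algebraic $\kappa\in\Omega$, let $S_\kappa$ be the fibre of $S(A)$. Let $S_\kappa^{\rm cl}\subset S_\kappa$ be the image of the classical cusp forms of weight $\kappa$ and level $J(n)$. It is finite-dimensional and $\mathbb T'$-stable.

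**Proposition 6.** *Let $\Omega'=\operatorname{Sp}A'\subset\Omega$ be an affinoid subdomain containing an algebraic weight $\kappa_0$. Let $\Phi_1,\dots,\Phi_v\in S(A')$ and $\varepsilon>0$. There are algebraic weights $\kappa'$ arbitrarily close to $\kappa_0$ at which every $\Phi_i$ is within $\varepsilon$ of $S^{\rm cl}_{\kappa'}$.*

*Proof.* We treat one family $\Phi$. All the choices below can be made simultaneously for finitely many. After scaling, $\Phi$ is a cocycle in $C^0(Q(A'))$. Fix a large integer $l$.

*Step 1: approximation by polynomials.* Modulo $p^l$, the components of $\Phi$ are polynomials in $y$ of degree at most some $d$.

Take $B_M$ upper triangular. On a factor of $M$, the $k\times k$ minors of the last $k$ rows have a common weight $\varpi_k$ under left translation by $B_M$. Their restrictions to $\bar N_M$ include $1$ and the subdiagonal entries of the $k$-th row from the bottom. Taking products, we see that $Q^{\rm alg}$ contains every integral polynomial in $y$ of degree at most $d$, provided all coefficients of $\kappa$ in the basis $(\varpi_k)$ are at least $d$.

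Choose such a $\kappa\in\Omega'$ close to $\kappa_0$, by adding a highly divisible multiple of $\sum\varpi_k$ to $\kappa_0$. Since $Q^{\rm alg}$ is saturated, $\Phi_\kappa\bmod p^l$ is a cocycle in $C^\bullet(Q^{\rm alg})/p^l$. By Proposition 5(i), it lifts to a cocycle $f\in C^0(Q^{\rm alg})$.

On $Y_s^+$, this $f$ is a cuspidal section of the algebraic automorphic bundle $\mathcal V_\kappa$, and $\|f-\Phi_\kappa\|\le|p|^l$.

*Step 2: approximation by meromorphic forms.* Replace $f$ by zero on $Y_s^-$. Choose integral sections $\sigma_j$ of some $\mathcal L^{sk}$ which embed $\mathfrak X_n^*$ in projective space. Then $Y_s$ is the preimage of the Weierstrass domain
$$\{|p^k\sigma_j/h^{sk}|\le1\text{ for all }j\}$$
in the affine variety $\{h\ne0\}\subset\mathfrak X_{n,L}^*$. Algebraic sections of the coherent sheaf $\pi_*(\mathcal V_\kappa\otimes\mathcal I)$ are dense in its sections on this domain. Hence there are an integer $k'$ and a classical cusp form $g$, of principal level $p^n$ and weight $\kappa+k'\delta$, such that
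$$\|g/h'^{\,k'}-\Phi_\kappa\|\le|p|^l .$$

*Step 3: removing the pole.* For $j!\ge k'$, the form $g\,h'^{\,j!-k'}$ is a classical cusp form of weight $\kappa'=\kappa+j!\,\delta$. Its $i$-th component is that of $g/h'^{\,k'}$ multiplied by $\eta_i^{j!}$.

As $j\to\infty$, we have $\eta_i^{j!}\to1$ uniformly, by (6). Also $\kappa'\to\kappa$, so the components of $\Phi_{\kappa'}$ converge to those of $\Phi_\kappa$. For large $j$, therefore,
$$\|g\,h'^{\,j!-k'}-\Phi_{\kappa'}\|\le|p|^l .$$

Finally, average over the finite quotient through which $J(n)$ acts. This fixes $\Phi_{\kappa'}$ and multiplies the error by at most a constant independent of $l$. Taking $l$ large proves the proposition. ∎

**Proof of part 3.** Near an algebraic weight $\kappa_0$, the logarithm identifies $\mathcal W$ with a ball in $X^*(T')\otimes L$. For large $j$, this ball contains the lattice of weights $\kappa_0+j!X^*(T')$. So algebraic weights are Zariski dense in every connected affinoid subdomain that contains one.

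By (Q5), every irreducible component of $\mathcal E_\Omega$ therefore has a point of algebraic weight. It suffices to prove density in a chart whose base $\Omega'=\operatorname{Sp}A'$ contains an algebraic weight.

Let $P\subset S(A')$ be the projective module defining the chart, and let $E$ be its projector. Choose $\Phi_i\in P$ and continuous linear forms $\ell_i$ on $S(A')$ such that
$$E(x)=\sum_i\ell_i(x)\Phi_i .$$
By Proposition 5(ii), the specialisations of $E$ and of the $\ell_i$ have norms bounded independently of the weight.

Apply Proposition 6 with $\varepsilon$ small in terms of these bounds. We obtain a weight $\kappa'$ and forms $f_i\in S^{\rm cl}_{\kappa'}$ close to $\Phi_{i,\kappa'}$. The endomorphism
$$x\longmapsto\sum_i\ell_i(x)E(f_i)$$
of $P_{\kappa'}$ is at distance less than $1$ from the identity, so it is surjective. Since $E$ is a limit of polynomials in $\phi$, it preserves the finite-dimensional space $S_{\kappa'}^{\rm cl}$. We conclude that
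$$P_{\kappa'}\subset S_{\kappa'}^{\rm cl}.$$

Every point of the chart above $\kappa'$ thus comes from a classical eigenform of level $J(n)$ with $U\ne0$. By (3), applying $U$ repeatedly shows that this form is $J(1)$-invariant. Over $\mathbb C_p$, the variety of level $J(1)$ is a disjoint union of copies of the variety of level $I$. The copies are indexed by $\nu\bmod p^w$ and preserved by $\mathbb T$. So the eigensystem is classical of level $K^pI$.

These weights $\kappa'$ approach every algebraic weight of $\Omega'$, so they are Zariski dense in $\Omega'$. Each irreducible component of the chart is finite and surjective over $\Omega'$. Classical points are therefore Zariski dense in the chart, and the theorem is proved. ∎
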